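# Fluctuation Moments for Rough Functions of Wigner Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluctuations of $\operatorname{Tr} f_1(W)A_1\cdots f_k(W)A_k$ for a Wigner matrix $W$ and bounded deterministic matrices $A_j$. We give a closed formula for the entire limiting covariance, including the terms that Reker describes by a recursion. We then split the trace into a linear eigenvalue statistic and a remainder, and show that the remainder is asymptotically Gaussian whenever the $f_j$ lie in $H^s$ with $s>1/2$. In this range the multi-point central limit theorem is therefore equivalent to the classical variance asymptotics for $\operatorname{Tr}h(W)$. Consequently, Reker's assumption $f_j\in H^{k+1}$ can be replaced by $H^{1+\varepsilon}$ for every $k$. In the bulk, the sharp condition $H^{1/2+\varepsilon}$ suffices for real matrices with smooth entry densities, and the critical condition $H^{1/2}\cap L^\infty$ suffices for the GUE.

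## 1 Introduction

The semicircle law gives the leading order of $\operatorname{Tr}h(W)$ for an $N\times N$ Wigner matrix $W$. For alternating products
$$F=f_1(W)A_1\cdots f_k(W)A_k \tag{1.1}$$
with bounded deterministic $A_j$, the leading order of the trace is given by free probability [7]. One order lower, these traces have Gaussian fluctuations of size one. This paper concerns the covariance of the fluctuations and the class of test functions for which it is valid.

For $\operatorname{Tr}h(W)$, the limiting variance is a squared norm of $H^{1/2}$ type, and Johansson [10] suggested that its finiteness is the right hypothesis. The central limit theorem (CLT) was proved in $H^{3/2+\varepsilon}$ by Shcherbina [19] and in $H^{1+\varepsilon}$ by Sosoe and Wong [20]. For functions supported in the bulk, [20] reaches $H^{1/2}\cap L^\infty$ for the GUE, and Landon and Sosoe [13] reach $H^{1/2+\varepsilon}$ for smooth entry densities.

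The case $k=1$ of (1.1) was treated by Lytova [14] and by Cipolloni, Erdős and Schröder [8]. For polynomials and any $k$, the covariance was found by Mingo and Speicher [16] for the GUE, and by Male, Mingo, Péché and Speicher [15] for permutation invariant Wigner matrices. Reker [17, 18] proved the CLT for $f_j\in H^{k+1}$. The main theorem of [17] solves a recursion for the GUE part of the covariance in terms of annular non-crossing permutations, and the pseudo-variance part is solved similarly. For the parts coming from the fourth cumulant and the diagonal variance, [17, Thms. 2.6 and 2.8] determine the structure but leave the coefficients recursive.

We extend these results in two ways. First, we give all four parts of the covariance in closed form, see (2.6). The formula rests on an explicit identity
$$\operatorname{Tr}F=\text{constant}+\operatorname{Tr}h(W)+\sum_S c_S\operatorname{Tr}F_S, \tag{1.2}$$
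in which each $F_S$ is an alternating product of centered functions and traceless matrices.

Second, we show that the required regularity does not grow with $k$. For every Wigner matrix, the traces $\operatorname{Tr}F_S$ satisfy the CLT in a class containing $H^s$, $s>1/2$, and indicator functions of intervals. For the GUE they satisfy it for all bounded Borel functions (Theorem 2.4). On these classes the multi-point problem is equivalent to its special case $k=1$, $A_1=\mathrm{Id}$ (Theorem 2.6). Hence each regularity threshold quoted above holds for all $k$ (Corollary 2.7). We do not prove the variance asymptotics of $\operatorname{Tr}h(W)$ for arbitrary entry laws and $1/2<s\le1$, and we give no rates of convergence.

The proof uses an approximate invariance of $W$ under signed permutations. Exact invariance of this kind, together with entrywise bounds, was used by Anderson and Farrell [1] to prove asymptotic freeness. Permutation invariance is also used for eigenstate thermalization in [21]. We replace exact invariance by a Lindeberg exchange in finitely many rows, which gains a factor for each index occurring only once, in the spirit of [4]. The identity (1.2) is built from Anshelevich's free Appell polynomials [2]. The use of Chebyshev polynomials follows [10, 12], and the decomposition into Poisson kernels is taken from [20].

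The results are stated in Section 2. Section 3 proves a moment bound for resolvent chains, and Section 4 deduces the limit theorems. Three shorter proofs are placed in the appendix.

### 1.1 General Notation

We write $\langle A\rangle=N^{-1}\operatorname{Tr}A$, $\mathring A=A-\langle A\rangle$ and $\langle A\odot B\rangle=N^{-1}\sum_aA_{aa}B_{aa}$. With $\rho_{sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$, put $\mathrm{sc}(f)=\int f\rho_{sc}$ and $\mathring f=f-\mathrm{sc}(f)$. Let $G(z)=(W-z)^{-1}$ and $m(z)=\mathrm{sc}((\cdot-z)^{-1})$, so that $|m|\le1$ and $1/m=-z-m$. The eigenvalues and eigenvectors of $W$ are $\lambda_i$ and $\mathbf u_i$.

For random variables, $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. An event holds *with very high probability* (w.v.h.p.) if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ if $|X|\le N^\varepsilon Y$ w.v.h.p. for every $\varepsilon>0$. All variables below have polynomially bounded moments, so exceptional events can be ignored in expectations. A subscript $c$ on a function space means compact support.

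**Assumption 1.1.** The entries $(W_{ab})_{a\le b}$ of $W=W^*$ are independent. They have the law of $N^{-1/2}\chi_{od}$ for $a<b$ and of $N^{-1/2}\chi_d$ for $a=b$. The variables $\chi_{od},\chi_d$ are centered and have all moments, $\mathbb E|\chi_{od}|^2=1$, and $\sigma:=\mathbb E\chi_{od}^2\in[-1,1]$.

This is the model of [17]. We set
$$\kappa_4=\mathbb E|\chi_{od}|^4-2-\sigma^2,\qquad \widetilde\omega_2=\mathbb E\chi_d^2-1-\sigma .$$
The term $-\sigma^2$ is included as in [15], so that $\kappa_4=0$ for the GOE. In the proofs we call $W$ *admissible* if its entries are independent and centered, with the second moments above and uniformly bounded higher moments of $\sqrt NW_{ab}$, but not necessarily identically distributed.

### 1.2 Preliminaries Part 1: Local Law and Free Cumulants

**Theorem 1.2** (Local semicircle law, see [3, Sect. 2]). *Let $W$ be admissible and $\varepsilon>0$. Then $\|W\|\le3$ w.v.h.p., and*
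$$G_{xy}(z)-m(z)\delta_{xy}\prec(N\eta)^{-1/2},\qquad \sup_I\Big|\#\{i:\lambda_i\in I\}-N\int_I\rho_{sc}\Big|\prec1 .$$
*The first bound is uniform in $x,y$, $|\Re z|\le10$ and $N^{-1+\varepsilon}\le\eta=|\Im z|\le10$. The supremum is over intervals.*

Integration by parts gives
$$\operatorname{Tr}g(W)-N\,\mathrm{sc}(g)\prec\|g'\|_{L^1}. \tag{1.3}$$

A *letter* is a function or a deterministic matrix. For an ordered list $L$ of letters, let $\varkappa[L]$ be its free cumulant with respect to $\mathrm{sc}$ if all letters are functions, its free cumulant with respect to $\langle\cdot\rangle$ if all are matrices, and zero otherwise. Put
$$\mathfrak m[L]=\sum_{\pi\in NCP(L)}\prod_{B\in\pi}\varkappa[B], \tag{1.4}$$
where $NCP$ denotes non-crossing partitions. For letters of one kind, $\mathfrak m[L]$ is $\mathrm{sc}$, respectively $\langle\cdot\rangle$, of their product. This property defines $\varkappa$.

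### 1.3 Preliminaries Part 2: Annular Pairings

Consider words $P=WB_1\cdots WB_n$ and $\tilde P=W\tilde B_1\cdots W\tilde B_{\tilde n}$ with bounded deterministic matrices. Write them along the two circles of an annulus in opposite directions, with the letters $W$ as points and the deterministic matrices in the *gaps* between them.

We consider non-crossing pairings of the points with at least one *through string*, that is, a pair joining the two circles. Such a pairing cuts the annulus into faces. Its weight is the product, over faces, of the normalized trace of the matrices read along the face. Its *Hadamard weight* is obtained by replacing $\langle D\tilde D\rangle$ with $\langle D\odot\tilde D\rangle$ in each face touching both circles. Here $D$ and $\tilde D$ are the products coming from the two circles.

**Theorem 1.3** ([15, Thms. 4 and 6]). *Suppose Assumption 1.1 holds and $\chi_{od}\overset d=\overline{\chi_{od}}$. The centered traces of such words are jointly asymptotically Gaussian in the sense of moments. Up to $o(1)$, the expected product of the centered traces of $P$ and $\tilde P$ is the sum of:*

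1. *the weights of all pairings;*
2. *the weights of all pairings after $\tilde P$ is reversed and each $\tilde B_j$ is transposed, with a factor $\sigma$ per through string;*
3. *$\kappa_4$ times the Hadamard weights of the pairings with exactly two through strings;*
4. *$\widetilde\omega_2$ times the Hadamard weights of the pairings with exactly one through string.*

In [15] the deterministic quantities are assumed to converge. The form above follows by passing to subsequences.

## 2 Main Results

A multi-index $\alpha=((f_1,A_1),\dots,(f_k,A_k))$ consists of real $N$-independent functions and deterministic matrices with $\|A_j\|\lesssim1$. Let $F_\alpha$ be the product (1.1), and set
$$Y_\alpha=\operatorname{Tr}F_\alpha-\mathbb E\operatorname{Tr}F_\alpha,\qquad Y(h)=\operatorname{Tr}h(W)-\mathbb E\operatorname{Tr}h(W).$$
We call $\alpha$ *reduced* if $\mathrm{sc}(f_j)=\langle A_j\rangle=0$ for all $j$. Since $\overline{Y_\alpha}$ is again of the form $Y_\beta$, it suffices to compute $\mathbb EY_\alpha Y_\beta$. Complex test functions are covered by linearity.

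### 2.1 Normal Form of a Trace

For a nonempty list $L$ of letters of one kind, the free Appell polynomial is
$$\mathcal P[L]=\sum_{\mathcal I}(-1)^{|\mathcal I|}\prod_{I\in\mathcal I}\varkappa[I]\prod_{b\in L\setminus\bigcup\mathcal I}b, \tag{2.1}$$
where $\mathcal I$ runs over families of disjoint nonempty intervals of $L$. For instance, $\mathcal P[f]=\mathring f$ and $\mathcal P[A,B]=\mathring A\mathring B-\langle\mathring A\mathring B\rangle$. For a cyclically ordered list $S$, define $\mathcal P^{cyc}[S]$ by the same formula, with $\mathcal I$ running over families of disjoint arcs of $S$ that do not cover $S$.

Place the $2k$ letters $f_1,A_1,\dots,f_k,A_k$ on a circle, distinguishing letters by their positions. For a nonempty subset $S$, let $c_S(\alpha)=\prod_J\mathfrak m[J]$, where $J$ runs over the maximal arcs of the complement of $S$. Put
$$h_\alpha=\sum_{\emptyset\ne S\subseteq\{f_1,\dots,f_k\}}c_S(\alpha)\,\mathcal P^{cyc}[S]. \tag{2.2}$$
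Call $S$ *mixed* if it contains both kinds of letters. It then splits cyclically into maximal runs $L_1,M_1,\dots,L_r,M_r$ of functions and of matrices, and we set
$$\alpha_S=\big((\mathcal P[L_1],\mathcal P[M_1]),\dots,(\mathcal P[L_r],\mathcal P[M_r])\big).$$

**Lemma 2.1** (Normal form). *Each $\alpha_S$ is reduced, and*
$$Y_\alpha=Y(h_\alpha)+\sum_{S\text{ mixed}}c_S(\alpha)\,Y_{\alpha_S}. \tag{2.3}$$

The proof is in Appendix A.1. Note that $h_\alpha$ is a combination of products of the $f_j$ with bounded coefficients. The functions in $\alpha_S$ have the form $\mathring f$, with $f$ a fixed element of the algebra generated by the $f_j$.

**Example 2.2.** Let $k=2$, $\langle A_1\rangle=\langle A_2\rangle=0$ and $s_j=\mathrm{sc}(f_j)$. Then $h_\alpha=\langle A_1A_2\rangle(s_2f_1+s_1f_2)$, and the reduced terms come from
$$\mathring f_1A_1\mathring f_2A_2+s_2\mathring f_1\,(A_1A_2-\langle A_1A_2\rangle)+s_1\mathring f_2\,(A_2A_1-\langle A_1A_2\rangle).$$
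A linear statistic is thus present even when all the $A_j$ are traceless.

### 2.2 Closed Formula for the Covariance

Let $T_n(2\cos\theta)=2\cos n\theta$ and $U_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$. Define
$$\mathsf t_n(h)=\frac1\pi\int_0^\pi h(2\cos\theta)\cos n\theta\,d\theta,\qquad \mathsf u_n(g)=\mathrm{sc}(gU_n),\qquad (g,\tilde g)_\sigma=\sum_{n\ge1}\sigma^n\mathsf u_n(g)\mathsf u_n(\tilde g).$$
The $U_n$ are an orthonormal basis of $L^2(\rho_{sc})$, so $(g,\tilde g)_1=\mathrm{sc}(g\tilde g)$ for centered functions. The classical covariance of linear statistics is
$$\mathfrak v[h|\tilde h]=\sum_{n\ge1}\big(n(1+\sigma^n)+\widetilde\omega_2\delta_{n1}+2\kappa_4\delta_{n2}\big)\mathsf t_n(h)\mathsf t_n(\tilde h). \tag{2.4}$$
All weights in this series are nonnegative.

Let $\gamma=((g_j,B_j))_j$ and $\tilde\gamma=((\tilde g_j,\tilde B_j))_j$ be reduced. Set $\mathfrak c[\gamma|\tilde\gamma]=0$ if their lengths differ. If both have length $r$, set, with indices modulo $r$,
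$$\begin{aligned}\mathfrak c[\gamma|\tilde\gamma]={}&\sum_{t=1}^r\prod_{j=1}^r(g_j,\tilde g_{t-j})_1\langle B_j\tilde B_{t-j-1}\rangle+\sum_{t=1}^r\prod_{j=1}^r(g_j,\tilde g_{t+j})_\sigma\langle B_j\tilde B_{t+j}^{\mathsf T}\rangle\\&+\delta_{r1}\big(\widetilde\omega_2\,\mathsf u_1(g_1)\mathsf u_1(\tilde g_1)+\kappa_4\,\mathsf u_2(g_1)\mathsf u_2(\tilde g_1)\big)\langle B_1\odot\tilde B_1\rangle\\&+\delta_{r2}\,\kappa_4\sum_{t=1}^2\prod_{j=1}^2\mathsf u_1(g_j)\mathsf u_1(\tilde g_j)\langle B_j\odot\tilde B_{t+j}\rangle .\end{aligned} \tag{2.5}$$
This expression is continuous in each test function with respect to $L^2(\rho_{sc})$, uniformly in $N$. For general multi-indices define
$$\mathfrak m[\alpha|\beta]=\mathfrak v[h_\alpha|h_\beta]+\sum_{S,\tilde S\text{ mixed}}c_S(\alpha)\,c_{\tilde S}(\beta)\,\mathfrak c[\alpha_S|\beta_{\tilde S}]. \tag{2.6}$$

**Remark.** The parts called $\mathfrak m_\kappa$ and $\mathfrak m_\omega$ in [17] correspond to the coefficients of $\kappa_4$ and $\widetilde\omega_2$ in (2.6). For $f=(\cdot-z)^{-1}$ one has $\mathsf u_n(f)=m(-m)^n$ and $\mathsf t_n(f)=\mathsf u_n(f)/(1-m^2)$. For two single resolvents, with $m_j=m(z_j)$, the coefficient of $\kappa_4$ is therefore
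$$m_1^3m_2^3\langle\mathring A_1\odot\mathring A_2\rangle+2m_1m_1'm_2m_2'\langle A_1\rangle\langle A_2\rangle .$$
This agrees with the example following [17, Thm. 2.6].

### 2.3 Central Limit Theorems for Rough Test Functions

**Definition 2.3.** Let $\operatorname{osc}(f;x,\delta)$ be the oscillation of $f$ on $(x-\delta,x+\delta)$. For $s\le1$, let $\mathcal R^s$ consist of the bounded, compactly supported, real Borel functions with
$$\int\operatorname{osc}(f;x,\delta)\,dx\le C_f\,\delta^s\qquad(0<\delta\le1).$$
Put $\mathcal R=\bigcup_{1/2<s\le1}\mathcal R^s$.

The class $\mathcal R$ is an algebra. It contains the compactly supported functions of bounded variation, as well as $C_c^s$ and $H_c^s$ for $s>1/2$. For the last inclusion, take $s<1$, integrate Morrey's inequality
$$\operatorname{osc}(f;x,\delta)^2\lesssim\delta^{2s-1}\iint_{(x-\delta,x+\delta)^2}\frac{|f(u)-f(v)|^2}{|u-v|^{1+2s}}\,du\,dv$$
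over $x$, and apply Cauchy–Schwarz.

**Theorem 2.4** (CLT for reduced products). *Let $W$ satisfy Assumption 1.1. Let $\gamma_1,\dots,\gamma_n$ be reduced multi-indices whose test functions have the form $\mathring f$ with $f\in\mathcal R$. Then all moments of $\operatorname{Tr}F_{\gamma_i}$ are bounded in $N$, and*
$$\mathbb E\prod_{i=1}^nY_{\gamma_i}=\sum_{\pi\text{ pairing of }\{1,\dots,n\}}\ \prod_{\{i,j\}\in\pi}\mathfrak c[\gamma_i|\gamma_j]+o(1).$$
*For the GUE, the same holds for all bounded Borel functions $f$.*

**Definition 2.5.** The *multi-point CLT holds on* an algebra $\mathcal F$ if $\mathfrak v[h|h]<\infty$ for all $h\in\mathcal F$ and if, for all $\alpha_1,\dots,\alpha_n$ of arbitrary lengths with test functions in $\mathcal F$:

- $\mathbb EY_{\alpha_i}Y_{\alpha_j}=\mathfrak m[\alpha_i|\alpha_j]+o(1)$;
- the bounded Lipschitz distance between the law of $(Y_{\alpha_i})_i\in\mathbb R^{2n}$ and the centered Gaussian law with the same covariance tends to zero.

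**Theorem 2.6** (Reduction to linear statistics). *Let $W$ satisfy Assumption 1.1 and let $\mathcal F$ be an algebra with $C_c^\infty(\mathbb R)\subseteq\mathcal F\subseteq\mathcal R$. The multi-point CLT holds on $\mathcal F$ if and only if*
$$\lim_{N\to\infty}\operatorname{Var}\operatorname{Tr}h(W)=\mathfrak v[h|h]<\infty\qquad\text{for all }h\in\mathcal F. \tag{2.7}$$
*For the GUE, $\mathcal R$ may be replaced by the algebra of all bounded Borel functions.*

**Corollary 2.7.** *The multi-point CLT holds in the following cases.*

*(a) $W$ satisfies Assumption 1.1 and $\mathcal F=H_c^s(\mathbb R)$, $s>1$.*

*(b) $W$ is a smooth real symmetric Wigner matrix in the sense of [13, Def. 1.3], for example the GOE, and $\mathcal F=C_c^\infty(\mathbb R)+H_c^s((-2,2))$, $s>1/2$.*

*(c) $W$ is the GUE and $\mathcal F=C_c^\infty(\mathbb R)+(H^{1/2}\cap L^\infty)_c((-2,2))$.*

The exponent $1/2$ in (b) and (c) cannot be lowered. In both cases, a bounded function supported in $(-2,2)$ has $\mathfrak v[h|h]<\infty$ only if it lies in $H^{1/2}$.

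## 3 A Moment Bound for Resolvent Chains

**Proposition 3.1.** *Fix $k,p\in\mathbb N$ and $\varepsilon>0$, and let $W$ be admissible. Uniformly over traceless $A_j$ and over $z_j\in\mathbb C$ with $N^{-1+\varepsilon}\le\eta_j=|\Im z_j|\le1$,*
$$\Big\|\operatorname{Tr}\prod_{j=1}^k\big(G(z_j)-m(z_j)\big)A_j\Big\|_{2p}\lesssim\prod_{j=1}^k\frac{\|A_j\|}{\sqrt{\eta_j}} .$$

For equal $\eta_j$, this is the size of the error in the multi-resolvent local law of [6]. For our application it is essential that each $\eta_j$ enters separately and that no factor $N^\varepsilon$ is lost.

### 3.1 Part 1: Graphs

Put $X_j=G(z_j)-m(z_j)$, $\Psi_j=(N\eta_j)^{-1/2}$ and $R=\operatorname{Tr}X_1A_1\cdots X_kA_k$. This subsection only uses that $X_j$ is a function of $W$ in the sense of functional calculus.

By multilinearity, assume that $\|A_j\|\le1$ and that each $A_j$ either has zero diagonal or is diagonal and traceless. Then $A_j=\sum_{a\ne b}w_j(a,b)H_j(a,b)$, where
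$$\begin{aligned}w_j(a,b)&=(A_j)_{ab},&H_j(a,b)&=\mathbf e_a\mathbf e_b^*&&\text{(zero diagonal)},\\ w_j(a,b)&=(A_j)_{aa}/N,&H_j(a,b)&=\mathbf e_a\mathbf e_a^*-\mathbf e_b\mathbf e_b^*&&\text{(diagonal)}.\end{aligned}$$
The conjugate $\overline R$ has the same form as $R$. So $|R|^{2p}$ is a product of $2p$ traces containing $n=2pk$ random *factors* and $n$ deterministic matrices, which we call *slots*. Numbering each by $t=1,\dots,n$, we obtain
$$\mathbb E|R|^{2p}=\sum_{\mathbf a,\mathbf b}\prod_{t=1}^nw_t(a_t,b_t)\ \mathbb EQ(W). \tag{3.1}$$
Here $Q=Q_{\mathbf a,\mathbf b}$ is the product of traces with $H_t(a_t,b_t)$ in slot $t$.

The function $Q$ is a signed sum of at most $2^n$ monomials $\prod_t(X_t)_{x_ty_t}$. We call $x_t,y_t$ the *ends* of the factor. An off-diagonal slot supplies one end at $a_t$ and one at $b_t$. A diagonal slot supplies two ends, both at $a_t$ or both at $b_t$.

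Let $\Gamma$ be the multigraph with edges $\{a_t,b_t\}$, and let $V$ be its vertex set. A *cell* is either

- a single vertex of degree one whose edge is an off-diagonal slot, or
- the pair $\{a_t,b_t\}$ of a diagonal slot whose endpoints both have degree one.

Cells are disjoint, and each contains at most two ends. Let $\nu$ be the number of cells. For a cell $I$, let $O_I$ be the sign change of its coordinate in the first case, and the transposition of its two coordinates in the second. These matrices commute. Conjugation by $O_I$ changes the sign of one $H_t$ and fixes the others, so
$$Q(O_IWO_I)=-Q(W). \tag{3.2}$$

**Lemma 3.2.** *We have $\sum_{\mathbf a,\mathbf b}N^{-\nu/2}\prod_t|w_t(a_t,b_t)|\lesssim N^{n/2}$.*

*Proof.* Fix the pattern of coincidences among the $2n$ indices, and drop the condition that different vertices take different values. The sum then factorizes over the components of $\Gamma$. We show that a component with $n_0$ edges and $v$ vertices contributes at most $N^{n_0/2}$.

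The matrix $(|w_t(a,b)|)$ has entries at most $1$ and Hilbert–Schmidt norm at most $\sqrt N$. Its row and column sums are at most $\sqrt N$, and at most $1$ for a diagonal slot. If $n_0=1$, the contribution is at most $N^{3/2}N^{-1}$ for an off-diagonal slot and $N\cdot N^{-1/2}$ for a diagonal one.

Let $n_0\ge2$ and suppose there are $l$ leaves. Summing along a spanning tree gives $N^{(v+1)/2}$. Each leaf gains a further $N^{-1/2}$, because either it is a cell or its edge is diagonal. The resulting bound $N^{(v+1-l)/2}$ suffices if $v\le n_0-1$, if $v=n_0$ and $l\ge1$, and if $v=n_0+1$, since then $l\ge2$. The remaining case is a cycle. There the sum is a trace of at least two matrices, and is bounded by the product of their Hilbert–Schmidt norms. ∎

### 3.2 Part 2: Approximate Invariance

A *damped* matrix is an admissible matrix in which boundedly many entries, and their symmetric partners, are multiplied by deterministic numbers in $[0,1]$. The next lemma is proved in Appendix A.2.

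**Lemma 3.3.** *Fix $p\in\mathbb N$ and $\varepsilon>0$. Uniformly over damped matrices, over $x,y$, and over $z$ with $N^{-1+\varepsilon}\le\eta=|\Im z|\le1$,*
$$\|G_{xy}(z)-m(z)\delta_{xy}\|_p\lesssim(N\eta)^{-1/2}.$$

If the law of $W$ were invariant under the $O_I$, then (3.2) would give $\mathbb EQ=0$ for $\nu\ge1$. In general, each cell gains a factor $N^{-1/2}$.

**Lemma 3.4.** *We have $|\mathbb EQ|\lesssim N^{-\nu/2}\prod_{t=1}^n\Psi_t$.*

*Proof.* **Step 1: Exchange of entries.** For a set $T$ of cells, put $O_T=\prod_{I\in T}O_I$. By (3.2),
$$2^\nu\,\mathbb EQ(W)=\sum_T(-1)^{|T|}\,\mathbb EQ(O_TWO_T). \tag{3.3}$$
A *position* is an unordered pair $e=\{x,y\}$ of indices, possibly with $x=y$. The matrix $O_TWO_T$ has independent entries. The law $\mu_e^T$ of its entry at $e$ depends only on those cells of $T$ that meet $e$. The moments of $\mu_e^T$ up to order two do not depend on $T$, because $\sigma$ is real.

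Introduce a switch for each pair $(I,e)$ with $e$ meeting $I$. Given a setting of the switches, let the entry at $e$ have law $\mu_e^{T_e}$, where $T_e$ is the set of cells $I$ for which $(I,e)$ is on. The right side of (3.3) is a mixed difference in which all switches of a cell are turned on together. Turning them on one at a time writes it as a sum, over choices of one position $e_I$ per cell, of mixed differences in the switches $(I,e_I)$ alone.

Fix a choice and let $\mathcal E=\{e_I\}_I$. The corresponding term is the integral of $Q$ against a product measure. Its component at $e\in\mathcal E$ is an alternating sum of two or four laws, which annihilates polynomials of degree at most two. Apply Taylor's formula with integral remainder in each of these entries, and then Cauchy–Schwarz. The term is bounded by
$$CN^{-3|\mathcal E|/2}\sup\Big\|\Big(\prod_{e\in\mathcal E}\partial_e^3\Big)Q(W')\Big\|_2 . \tag{3.4}$$
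The supremum is over damped matrices $W'$ and over third-order derivatives $\partial_e^3$ in the variables $W_{xy},W_{yx}$.

Call an index *new* if it lies on a position of $\mathcal E$ but not in $V$. There are $O(N^{c_*})$ choices $(e_I)_I$ with $c_*$ new indices. It therefore suffices to bound (3.4) by $CN^{-\nu/2-c_*}\prod_t\Psi_t$.

**Step 2: Chains.** Expand the derivative of a monomial by the Leibniz rule and fix one resulting term. A factor $(X_t)_{xy}$ that receives $i\ge1$ derivatives becomes a chain
$$\pm G_{xu_1}G_{v_1u_2}\cdots G_{v_iy},\qquad\{u_1,v_1\},\dots,\{u_i,v_i\}\in\mathcal E,$$
at the spectral parameter of $X_t$. Call the chain *flat* if all its resolvent entries are diagonal. Its derivatives are then the steps of a walk from $x$ to $y$ along $\mathcal E$.

By Lemma 3.3, undifferentiated factors and non-flat chains are $O(\Psi_t)$ in every $L^q$. Flat chains are $O(1)$, which loses a factor $\Psi_t^{-1}\le\sqrt N$.

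**Step 3: Clusters.** Let $V_0$ be the set of vertices of $\Gamma$ lying in no cell. The *nodes* are the cells and the new indices. Every $e\in\mathcal E$ meets a cell. We call $e$ an *exit* if its other endpoint lies in $V_0$. Otherwise $e$ links two nodes, or a node to itself. A *cluster* is a connected component of nodes, together with the positions of $\mathcal E$ that meet it.

Consider a cluster with $q$ cells, $c$ new indices and $d$ positions, of which $\tau$ are exits. Each of its positions was chosen by one of its cells, so $d\le q$. Connectedness gives $d-\tau\ge q+c-1$. Hence
$$d=q,\ c+\tau\le1\qquad\text{or}\qquad d=q-1,\ c=\tau=0. \tag{3.5}$$

Charge each flat chain to the cluster containing its first step, and let $\ell$ be the number of chains charged to our cluster. Follow such a walk until it first steps into $V_0$ or terminates. This piece stays in the cluster. Each of its two extremities is either an end lying in one of the $q$ cells or a step along the exit. No end and no derivative is counted twice, and the exit carries three derivatives. Thus $2\ell\le2q+3\tau$, and so $\ell\le q+\tau$.

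The cluster contributes $N^{-3d/2+\ell/2}$ to (3.4), relative to $\prod_t\Psi_t$. We need this to be at most $N^{-q/2-c}$, that is,
$$q+2c+\ell\le3d. \tag{3.6}$$
By (3.5) and $\ell\le q+\tau$, this holds in all but two cases:

- If $d=q$ and $c=0$, it always holds.
- If $d=q$ and $c=1$, it fails only for $q=\ell=1$.
- If $d=q-1$, then $q\ge2$ and it fails only for $q=\ell=2$.

Call these two kinds of cluster *exceptional*. They have $d=1$ and $\tau=0$, and they satisfy (3.6) with $\ell-1$ in place of $\ell$.

**Step 4: Exceptional clusters.** In an exceptional cluster, the $2q$ ends of the $q$ flat chains all lie in the $q$ cells. Hence each cell comes from a diagonal slot, and these slots and factors make up complete traces. The only position of the cluster joins two different nodes.

If $q=1$, the walk is closed and uses exactly two derivatives. If $q=2$, two closed walks would need four derivatives. So both walks join the two cells, have odd length, and use one derivative each. In both cases $k=q=\ell$, and the flat chains are the $k$ factors of a single trace. Exactly one derivative is left over, and it acts on a factor with no end in the cluster.

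Suppose a factor $X_t$ receives the leftover derivatives of $r\ge1$ exceptional clusters. Its chain starts and ends outside these clusters and visits each of them. As they have no exits, it can enter or leave them only through an off-diagonal resolvent entry. It thus contains at least $r+1$ off-diagonal entries and is $O(\Psi_t^{r+1})$.

Each exceptional cluster therefore gains an extra factor $\max_j\Psi_j$. Its net loss is
$$\frac{\max_j\Psi_j}{\Psi_1\cdots\Psi_k}\le N^{(k-1)/2}=N^{(\ell-1)/2}.$$
So $\ell$ may be replaced by $\ell-1$ in (3.6), and Hölder's inequality completes the proof. ∎

### 3.3 Part 3: Conclusion

Inserting Lemma 3.4 into (3.1) and using Lemma 3.2 gives
$$\mathbb E|R|^{2p}\lesssim N^{n/2}\prod_{t=1}^n\Psi_t=\prod_{j=1}^k\eta_j^{-p}.$$
This proves Proposition 3.1. ∎

## 4 Proof of Theorems 2.4 and 2.6

### 4.1 Moment Bounds for Rough Functions

Fix a real even Schwartz function $\psi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\Pi_n$ be convolution with $2^n\psi(2^n\cdot)$. Let $\Lambda_0$ be the Fourier multiplier $e^{|\xi|}\hat\psi(\xi)$. For $l\ge1$, let $\Lambda_l$ be the multiplier $e^{2^{-l}|\xi|}(\hat\psi(2^{-l}\xi)-\hat\psi(2^{1-l}\xi))$. The Poisson kernel has Fourier transform $e^{-\eta|\xi|}$, so
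$$\Pi_nf(x)=\frac1\pi\sum_{l=0}^n\int\Lambda_lf(E)\,\Im\frac1{x-E-\mathrm i2^{-l}}\,dE. \tag{4.1}$$

The kernel of $\Lambda_0$ is integrable, since its multiplier lies in $H^1$. The other kernels are rescalings of one Schwartz function with integral zero. Consequently, if $0<s\le1$, $\|f\|_{L^1}\le M$ and $\|f(\cdot+t)-f\|_{L^1}\le M|t|^s$ for $|t|\le1$, then
$$\|\Lambda_lf\|_{L^1}+\|f-\Pi_lf\|_{L^1}\lesssim M2^{-ls}. \tag{4.2}$$
In particular, $\|f\|_*:=\sum_l2^{l/2}\|\Lambda_lf\|_{L^1}$ is finite on $\mathcal R$.

**Proposition 4.1.** *Let $W$ be admissible, $1/2<s\le1$ and $f_j\in\mathcal R^s$. Let the $A_j$ be traceless with $\|A_j\|\le1$. Then, for every $p$,*
$$\limsup_{N\to\infty}\Big\|\operatorname{Tr}\prod_{j=1}^k\mathring f_j(W)A_j\Big\|_p\le C\prod_{j=1}^k\|f_j\|_*,$$
*with $C$ independent of the $f_j$ and $A_j$. For the GUE, the bound holds for all bounded Borel $f_j$, with $\mathrm{sc}(f_j^2)^{1/2}$ in place of $\|f_j\|_*$.*

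*Proof.* Choose $\varepsilon>0$ with $(1-\varepsilon)(1+s)>3/2$, and $n$ with $\delta=2^{-n}\in[N^{-1+\varepsilon},2N^{-1+\varepsilon}]$. Write $f_j=g_j+r_j$ with $g_j=\Pi_nf_j$, and expand the trace. By (4.1), $\mathring g_j(W)$ is a superposition of matrices $\Im(G-m)$. Proposition 3.1 and Minkowski's inequality bound the term containing no $r_j$ by $C\prod_j\|f_j\|_*$. We show that all other terms tend to zero.

For $|x-\lambda|\le\delta$ we have
$$|r_j(\lambda)|\le w(x):=\int|\psi(t)|\operatorname{osc}(f_j;x,(2+|t|)\delta)\,dt,$$
and $\|w\|_{L^1}\lesssim\delta^s$. Average this over $x$. By Theorem 1.2, w.v.h.p. every interval of length $2\delta$ contains $O(N\delta)$ eigenvalues. Since also $|\mathrm{sc}(r_j)|\lesssim\delta^s$, we get
$$\sum_i|\mathring r_j(\lambda_i)|\prec N\delta^s. \tag{4.3}$$

Next let $Z=A_a\mathring g_{a+1}(W)A_{a+1}\cdots\mathring g_b(W)A_b$ be a cyclic subword, possibly a single matrix. Then $\|Z\|\lesssim1$. Take $z,\tilde z$ with imaginary part $\delta$ and real parts in $\delta\mathbb Z\cap[-4,4]$. Put $X=\Im(G-m)(z)$ and $\tilde X=\Im(G-m)(\tilde z)$. Proposition 3.1 and (4.1) give $\operatorname{Tr}XZ\tilde XZ^*\prec\delta^{-1}\le N$. Because $\operatorname{Tr}\Im G\prec N$, it follows that
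$$\operatorname{Tr}\big(\Im G(z)\,Z\,\Im G(\tilde z)\,Z^*\big)\prec N.$$
As in [5], we expand this trace in eigenvectors. All terms are nonnegative, and choosing the grid points nearest to $\lambda_i$ and $\lambda_l$ yields
$$\max_{i,l}|\mathbf u_i^*Z\mathbf u_l|\prec\sqrt N\,\delta. \tag{4.4}$$

A term with $q\ge1$ remainders has the form $\operatorname{Tr}\mathring r_{j_1}(W)Z_1\cdots\mathring r_{j_q}(W)Z_q$. By (4.3) and (4.4) it is $\prec(N^{3/2}\delta^{1+s})^q$, a negative power of $N$. This proves the first claim.

For the GUE, apply Section 3.1 directly to $X_j=\mathring f_j(W)$. The law of $W$ is invariant under every $O_I$, so $\mathbb EQ=0$ unless $\nu=0$. By Lemma 3.2 and Hölder's inequality, it suffices to show that for every $p$,
$$\limsup_{N\to\infty}\sqrt N\max_{x,y}\|\mathring f(W)_{xy}\|_p\lesssim\mathrm{sc}(f^2)^{1/2}. \tag{4.5}$$

Let $D$ be deterministic, let $\mathbf g$ be a standard complex Gaussian vector, and put $\mathbf v=\mathbf g/|\mathbf g|$. Independence of $|\mathbf g|$ and $\mathbf v$ gives
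$$\|\mathbf v^*\mathring D\mathbf v\|_p\le N^{-1}\|\mathbf g^*\mathring D\mathbf g\|_p\lesssim N^{-1/2}\langle D^*D\rangle^{1/2}.$$
Given the eigenvalues, the eigenvectors of $W$ are Haar distributed. By polarization, the conditional $L^p$ norm of $\mathring f(W)_{xy}$ is therefore at most $CN^{-1/2}\langle f(W)^2\rangle^{1/2}+|\langle\mathring f(W)\rangle|$.

The eigenvalues form a determinantal process with a projection kernel $K_N$ and intensity $N\rho_N$. Hence, for real $t$,
$$\mathbb Ee^{t\operatorname{Tr}f(W)}=\det\big(1+K_N(e^{tf}-1)K_N\big)\le\exp\Big(N\int(e^{tf}-1)\rho_N\Big).$$
By [9], $|\rho_N(x)-\rho_{sc}(x)|\le C/(N(4-x^2))$ for $|x|\le2-CN^{-2/3}$. Both are probability densities, so $\|\rho_N-\rho_{sc}\|_{L^1}\lesssim N^{-1}\log N$. Taking $t=u/\sqrt N$ gives
$$\limsup_{N\to\infty}\mathbb Ee^{u\sqrt N\langle\mathring f(W)\rangle}\le e^{u^2\mathrm{sc}(f^2)/2}\qquad(u\in\mathbb R).$$
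Applied to $f$ and to $f^2$, this proves (4.5). ∎

### 4.2 Polynomial Test Functions

Fix $\vartheta\in C_c^\infty((-4,4))$ with $\vartheta=1$ on $[-3,3]$. Multiplying a test function by $\vartheta$ does not change $\mathrm{sc}(f)$, and w.v.h.p. does not change $f(W)$. So Proposition 4.1 also bounds reduced products of polynomials.

**Lemma 4.2.** *Let $W$ satisfy Assumption 1.1. For polynomial test functions, the variables $Y(h)$ and $Y_\gamma$, with $\gamma$ reduced, are jointly asymptotically Gaussian in the sense of moments. Up to $o(1)$ their covariances are $\mathfrak v$ and $\mathfrak c$, and $\mathbb EY(h)Y_\gamma\to0$.*

*Proof.* **Step 1: The case $\chi_{od}\overset d=\overline{\chi_{od}}$.** By linearity, it suffices to evaluate Theorem 1.3 on $\operatorname{Tr}T_n(W)$ and $\operatorname{Tr}\prod_jU_{n_j}(W)B_j$, with $n,n_j\ge1$ and traceless $B_j$. Write the leading monomial on a circle, and call a gap *blank* if it carries the identity rather than some $B_j$.

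The polynomials $U_n$ and $T_n$ are the matching polynomials of the path and the cycle on $n$ points. Thus the full expression is a sum over sets of blank gaps with no common endpoint. For each selected gap, the two adjacent letters $W$ are deleted and a sign $-1$ is attached.

Call a gap *closed* in a pairing if its two endpoints are paired. Pairings of a shortened word correspond to pairings of the full word in which the selected gaps are closed. This correspondence preserves weights, Hadamard weights and through strings. By inclusion–exclusion, only pairings without a closed blank gap remain. A closed gap carrying $B_j$ contributes $\langle B_j\rangle=0$. Any pairing with a string that stays on one circle has a closed gap, so only pairings made entirely of through strings survive.

In such a pairing each face contains one gap from each circle. A blank gap opposite $B_j$ contributes $\langle B_j\rangle=\langle\mathrm{Id}\odot B_j\rangle=0$, so blank gaps must face blank gaps. Mixed covariances therefore vanish. For $T_n$ against $T_n$ there are $n$ such pairings, which gives (2.4).

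For two reduced words, the lengths must agree, and the degrees $n_j$ must match after a reflection (item 1 of Theorem 1.3) or a rotation (item 2). This gives the first line of (2.5). Items 3 and 4 require total degree two and one, respectively, and give the other two lines.

**Step 2: The general case.** We interpolate as in [11]. Let $W^\theta$ be the Wigner matrix whose off-diagonal law is the mixture of the laws of $\chi_{od}$ and $\overline{\chi_{od}}$ with weights $1-\theta$ and $\theta$. The parameters $\sigma,\kappa_4,\widetilde\omega_2$ do not depend on $\theta$, and Step 1 applies to $W^{1/2}$.

Let $\Phi$ be a product of variables $\operatorname{Tr}F_\gamma$ and $\operatorname{Tr}h(W)-N\mathrm{sc}(h)$. Each is $\prec1$ uniformly in $\theta$, by Proposition 4.1 and (1.3). It suffices to show that $\frac d{d\theta}\mathbb E\Phi(W^\theta)\to0$ uniformly.

Write $\partial_{ab}=\partial/\partial W_{ab}$. Then $\partial_{ab}^i\partial_{ba}^j\Phi$ is a bounded sum of products of undifferentiated variables with $i+j$ entries $M_{xy}$, $x,y\in\{a,b\}$. Here the matrices $M$ are words in $W$ and the deterministic matrices, do not depend on $a,b$, and satisfy $\|M\|\prec1$. So all these derivatives are $\prec1$, also when the entry $W_{ab}$ is varied by $O_\prec(N^{-1/2})$.

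Put $\mu_{ij}=\mathbb E\chi_{od}^i\overline{\chi_{od}}^{\,j}$. Taylor expansion at $W_{ab}=0$ gives
$$\frac d{d\theta}\mathbb E\Phi(W^\theta)=\sum_{3\le i+j\le4}\frac{\mu_{ji}-\mu_{ij}}{i!\,j!\,N^{(i+j)/2}}\sum_{a<b}\mathbb E\,\partial_{ab}^i\partial_{ba}^j\Phi(W^\theta)+O(N^{-1/2+\varepsilon}).$$
We have moved the derivatives from $W_{ab}=0$ back to $W^\theta$. This costs $O(N^{-5/2+\varepsilon})$ per pair $a<b$, because the entries are centered.

Terms with $i=j$ vanish. If $i\ne j$, the index $a$ occurs $j$ times as a row index and $i$ times as a column index, so some entry $M_{xy}$ is off-diagonal. If at least two are off-diagonal, the sum over $a<b$ is $\prec N$ by Cauchy–Schwarz.

If exactly one is off-diagonal, the sum has the form $\sum_{a<b}v_aM_{ab}\tilde v_b$, up to transposition, with $v_a,\tilde v_b\prec1$. Triangular truncation increases the operator norm by at most a factor $C\log N$, so this sum is also $\prec N$. The derivative is therefore $O(N^{-1/2+\varepsilon})$. ∎

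### 4.3 Conclusion

*Proof of Theorem 2.4.* The moments are bounded by Proposition 4.1. Mollifications $\phi$ of $f\in\mathcal R^s$ converge to $f$ in $L^2(\rho_{sc})$. They also converge in $\|\cdot\|_*$, by dominated convergence, since $\Lambda_l$ commutes with convolution. Next, $\vartheta\phi$ is a $C^1$ limit of functions $\vartheta P$ with $P$ a polynomial. By (4.2), it is also their limit in $\|\cdot\|_*$.

By multilinearity and Proposition 4.1, each $Y_{\gamma_i}$ can thus be approximated arbitrarily well in $\limsup_N\|\cdot\|_p$ by a reduced statistic with polynomial test functions. The values of $\mathfrak c$ converge along this approximation, uniformly in $N$. Lemma 4.2 and Hölder's inequality give the claim. For the GUE, use the second part of Proposition 4.1 and the density of polynomials in $L^2(\rho_{sc})$. ∎

*Proof of Theorem 2.6.* Necessity is the case $k=1$, $A_1=\mathrm{Id}$.

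Conversely, assume (2.7). For $h\in\mathcal F$, let $P_n=\sum_{l=1}^n\mathsf t_l(h)T_l$. Since $h-\vartheta P_n\in\mathcal F$,
$$\lim_{N\to\infty}\|Y(h)-Y(P_n)\|_2^2=\mathfrak v[h-P_n|h-P_n].$$
The right side is the tail of a convergent series, and so tends to zero as $n\to\infty$.

Apply this to the finitely many products of test functions that make up the $h_{\alpha_i}$. Approximate the reduced terms in (2.3) as in the previous proof. The vector $(Y_{\alpha_i})_i$ is then approximated in $\limsup_N\|\cdot\|_2$ by vectors that are asymptotically Gaussian by Lemma 4.2. Their covariances approach (2.6). Both assertions of Definition 2.5 follow. ∎

## Appendix A Additional Proofs

### A.1 Proof of Lemma 2.1 (Normal Form)

Apply $\mathrm{sc}$, respectively $\langle\cdot\rangle$, to (2.1) and use (1.4). The result is
$$\sum_{\pi\in NCP(L)}\prod_{B\in\pi}\varkappa[B]\sum_{\mathcal I}(-1)^{|\mathcal I|},$$
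where $\mathcal I$ runs over sets of blocks of $\pi$ that are intervals. Every non-crossing partition has such a block, so the inner sum vanishes. Hence $\alpha_S$ is reduced.

We next show that, with all functions evaluated at $W$,
$$\operatorname{Tr}F_\alpha=\sum_{S\ne\emptyset}c_S(\alpha)\operatorname{Tr}\mathcal P^{cyc}[S]. \tag{A.1}$$
Fix the nonempty set $S_0$ of letters left uncovered in $\mathcal P^{cyc}[S]$. The coefficient of the trace of their product factorizes over the maximal arcs $J$ of the complement of $S_0$.

Within $J$, one chooses subsets $I_1<\dots<I_t$, $t\ge0$, which are the arcs of $S$ lying in $J$. By (1.4), one also chooses a non-crossing partition of each remaining interval of $J$. Together these data amount to a partition $\pi\in NCP(J)$ with an arbitrary set of $t$ marked outer blocks, where a block is outer if it is not nested inside another. The weight is $(-1)^t\prod_{B\in\pi}\varkappa[B]$. Summing over the markings gives zero. Only the full set $S_0$ survives, which proves (A.1).

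Sets $S$ consisting of matrices contribute constants, and sets consisting of functions contribute $\operatorname{Tr}h_\alpha(W)$. For mixed $S$, an arc with nonzero cumulant lies within one run. So $\operatorname{Tr}\mathcal P^{cyc}[S]$ equals $\operatorname{Tr}F_{\alpha_S}$, apart from the constant term in which all letters are covered. Subtracting expectations gives (2.3). ∎

### A.2 Proof of Lemma 3.3 (Resolvent Entries)

For an admissible matrix, Theorem 1.2 gives $\max_{x,y}|G_{xy}|\le2$ w.v.h.p. When $|\Re z|>10$ this follows from $\|W\|\le3$. Damping changes boundedly many entries by $O_\prec(N^{-1/2})$, so the resolvent identity gives $\max_{x,y}|G_{xy}|\le3$ w.v.h.p. for the damped matrix.

Let $G^{(x)}$ be the resolvent of the minor without row and column $x$. After rescaling by $\sqrt{N/(N-1)}$, this minor is again damped, so the entries of $G^{(x)}$ are also bounded w.v.h.p. By (1.3) and eigenvalue interlacing,
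$$N^{-1}\operatorname{Tr}G^{(x)}-m\prec(N\eta)^{-1}.$$
Since $N\eta\ge N^\varepsilon$, this difference is $O((N\eta)^{-1/2})$ in every $L^p$.

Let $\mathbf w$ be column $x$ with its diagonal entry removed. Schur's formula gives, for $y\ne x$,
$$G_{xy}=-G_{xx}(\mathbf w^*G^{(x)})_y,\qquad G_{xx}-m=mG_{xx}\big(\mathbf w^*G^{(x)}\mathbf w-m-W_{xx}\big).$$
Condition on the minor. Use the Marcinkiewicz–Zygmund inequalities for linear and quadratic forms, together with $\sum_c|G^{(x)}_{cy}|^2=|\Im G^{(x)}_{yy}|/\eta$. They show that $(\mathbf w^*G^{(x)})_y$ and the conditionally centered form $\mathbf w^*G^{(x)}\mathbf w$ are $O((N\eta)^{-1/2})$ in $L^p$. The conditional mean of the latter is $N^{-1}\operatorname{Tr}G^{(x)}+O(1/N)$ w.v.h.p. Finally, $\|W_{xx}\|_p\lesssim N^{-1/2}$. ∎

### A.3 Proof of Corollary 2.7

In each case $\mathcal F$ is an algebra to which Theorem 2.6 applies, so we verify (2.7).

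**(a)** We may take $1<s\le2$. Let $h$ be supported in a fixed compact set and put $M=\|h\|_{H^s}$. We first show that
$$\limsup_{N\to\infty}\operatorname{Var}\operatorname{Tr}h(W)\lesssim M^2. \tag{A.2}$$
For the ensembles of [20] this is due to Sosoe and Wong. We give a proof under Assumption 1.1.

Choose $2^n$ comparable to $\sqrt N$ and set $g=\Pi_nh$. By (4.2), applied to $h'$ with exponent $s-1$,
$$\|h'-g'\|_{L^1}\lesssim MN^{-(s-1)/2},\qquad\sum_l\|\Lambda_lh'\|_{L^1}\lesssim M.$$
By (1.3), the contribution of $h-g$ is negligible.

Fix $a\le b$ and let $W_t$ be $W$ with the entries $W_{ab},W_{ba}$ multiplied by $t\in[0,1]$. Formula (4.1) for $h'$, the resolvent identity and Lemma 3.3 give $\|g'(W_t)_{ab}-g'(W_0)_{ab}\|_4\lesssim MN^{-1/2}$. Moreover,
$$|\operatorname{Tr}g(W)-\operatorname{Tr}g(W_0)|\le2|W_{ab}|\int_0^1|g'(W_t)_{ab}|\,dt .$$
Since $W_{ab}$ is independent of $W_0$, the left side has $L^2$ norm $\lesssim N^{-1/2}\|g'(W)_{ab}\|_2+M/N$. The Efron–Stein inequality now gives
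$$\operatorname{Var}\operatorname{Tr}g(W)\lesssim\mathbb E\langle g'(W)^2\rangle+M^2.$$
We have $\|g'\|_{L^2}\lesssim M$ and $\|(g'^2)'\|_{L^1}\lesssim\sqrt NM^2$. Thus (1.3) shows that $\mathbb E\langle g'(W)^2\rangle\lesssim M^2$, and (A.2) follows.

Parseval's identity gives $\mathfrak v[h|h]\lesssim\|h\|_{H^1}^2$. Condition (2.7) holds for $\vartheta P$ with $P$ a polynomial, by Lemma 4.2, and $\vartheta h$ is an $H^s$ limit of such functions. This proves (a).

**(b)** Let $h$ be supported in a fixed compact subset of $(-2,2)$. The substitution $x=2\cos\theta$ gives $\mathfrak v[h|h]\lesssim\|h\|_{H^{1/2}}^2$. By [13, Thm. 1.4], $\operatorname{Var}\operatorname{Tr}h(W)\lesssim\|h\|_{H^s}^2$ for $s>1/2$. Mollifying $h$ and using (a) proves (2.7) for $\phi+h$ with any $\phi\in C_c^\infty(\mathbb R)$.

**(c)** We argue as in (b), using the following form of the GUE bound in [20]. By the Christoffel–Darboux formula,
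$$\operatorname{Var}\operatorname{Tr}h(W)=\frac12\iint\Big(\frac{h(x)-h(y)}{x-y}\Big)^2\big(\varphi_N(x)\varphi_{N-1}(y)-\varphi_{N-1}(x)\varphi_N(y)\big)^2dx\,dy.$$
Here $\varphi_N,\varphi_{N-1}$ are the $L^2$-normalized Hermite functions for the weight $e^{-Nx^2/2}$. They are bounded on compact subsets of $(-2,2)$, uniformly in $N$.

Fix a compact neighborhood of the support of $h$ inside $(-2,2)$. The region where both variables lie in this neighborhood contributes $O(\|h\|_{H^{1/2}}^2)$. The rest contributes $O(\|h\|_{L^2}^2)$. Mollification again gives (2.7). ∎
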